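\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Mark}{\operatorname{Mark}}
\newcommand{\Prob}{\operatorname{Prob}}

\begin{document}
\title[Spectral gap characterizations of property (T) by Baire category]{A Baire category proof of the spectral gap characterizations of property (T) for II$_1$ factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tan's theorems characterizing property (T) for separable II$_1$ factors by weak spectral gap in all inclusions, by weak spectral gap in irreducible inclusions, and by the absence of weakly mixing bimodules with almost central vectors. The proof shows more: if property (T) fails, then the bimodule of a generic unital trace preserving completely positive map is left weakly mixing.
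\end{abstract}

\maketitle

\section{Introduction}

Kazhdan's \emph{property (T)} (\cite{Ka67}) was carried over from groups to II$_1$ factors by Connes and Jones (\cite{Co80}, \cite{CJ83}), with bimodules in place of unitary representations and central vectors in place of invariant ones. One of its consequences concerns inclusions. Following Popa (\cite{Po09}), an inclusion $M\subset\tilde M$ of tracial von Neumann algebras has \emph{weak spectral gap} if $M'\cap\tilde M^\omega=(M'\cap\tilde M)^\omega$, where $\omega$ is a free ultrafilter on $\mathbb N$. This always holds when $M$ is a property (T) factor. Goldbring asked whether the converse is true (\cite{Go20}), and Tan proved that it is, even if only irreducible inclusions are tested.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{Ta22}}]\label{gapthm}
For a separable $\mathrm{II}_1$ factor $M$, the following are equivalent:
\begin{enumerate}
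\item $M$ has property (T);
\item $M'\cap\tilde M^\omega=(M'\cap\tilde M)^\omega$ for every tracial von Neumann algebra $\tilde M\supset M$;
\item $M'\cap\tilde M^\omega=\mathbb C1$ for every tracial von Neumann algebra $\tilde M\supset M$ with $M'\cap\tilde M=\mathbb C1$.
\end{enumerate}
\end{theorem}

The difficult implication is (3)$\implies$(1). Tan uses Shlyakhtenko's $M$-valued semicircular systems (\cite{Sh97}) to reduce it to the next result, whose counterpart for groups is due to Bekka and Valette (\cite{BV93}).

\begin{theorem}[{\cite[Theorem 1.3]{Ta22}}]\label{wmthm}
A separable $\mathrm{II}_1$ factor $M$ has property (T) if and only if every $M$-$M$-bimodule with almost central unit vectors has a non-zero subbimodule of finite left or right $M$-dimension.
\end{theorem}

Most of the work in \cite{Ta22} goes into Theorem \ref{wmthm}. The proof there passes through six intermediate conditions. It shows that $M$ is full, applies Connes' spectral gap theorem and results on finite index subfactors, and ends with an analysis of irreducible bifinite bimodules.

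We replace all of this by one inequality and Baire's theorem. Let $\Mark(M)$ be the space of \emph{Markov maps} on $M$, that is, unital trace preserving completely positive maps, with the topology of pointwise $\|\cdot\|_2$-convergence. For $\Phi\in\Mark(M)$ put
\begin{equation}\label{kappa}
\kappa(\Phi)=\inf_{\mu}\iint\|\Phi(v^*u)\|_2^2\,d\mu(u)\,d\mu(v)\in[0,1],
\end{equation}
where $\mu$ runs over the finitely supported probability measures on the unitary group $\cU(M)$. If $\kappa(\Phi)=0$, then the bimodule of $\Phi$ is left weakly mixing (Lemma \ref{criterion}). We deduce both of Tan's theorems from the following statement.

\begin{theorem}\label{genericthm}
If a separable $\mathrm{II}_1$ factor $M$ does not have property (T), then the set $\{\Phi:\kappa(\Phi)=0\}$ is a dense $G_\delta$ in $\Mark(M)$.
\end{theorem}

The inequality (Lemma \ref{key}) says that whenever $\Psi_n\to\id$,
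\[
\limsup_n\kappa(\Phi\Psi_n)\le\kappa(\Phi)\,\limsup_n\kappa(\Psi_n).
\]
The failure of property (T) gives such a sequence with $\kappa(\Psi_n)\le c<1$. So an arbitrarily small perturbation of $\Phi$ reduces $\kappa(\Phi)$ by a fixed factor, and the infimum of $\kappa$ on every non-empty open set is $0$. Since $\kappa$ is upper semicontinuous, it vanishes generically.

To our knowledge Lemma \ref{key} and Theorem \ref{genericthm} are new, but several ingredients are not. The passage from bimodules to inclusions in Section \ref{gap} is Tan's, and compositions of maps close to the identity also appear in \cite[Section 4]{Ta22}. Theorem \ref{genericthm} is modelled on the theorem of Kerr and Pichot that weak mixing is generic among representations of a group without property (T) (\cite{KP08}; see \cite{GW97} for ergodicity and \cite{BK17} for quantum groups). They derive genericity from the Bekka--Valette theorem, whereas we argue in the opposite direction. The number $\kappa(\Phi)$ is the Godement mean (\cite{Gd48}) of the positive definite function $u\mapsto\|\Phi(u)\|_2^2$. Jolissaint used invariant means on $\cU(M)$ to characterize the failure of property (T) by a weaker notion of weak mixing (\cite{Jo24}). Finally, Lemma \ref{criterion} is essentially known (see \cite[Appendix A.2]{Bo14} and \cite[Section 3]{Je26}). We prove it by the averaging argument familiar from Popa's intertwining theorem (\cite{Po03}).

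\medskip
{\it Organization of the paper.} Section \ref{prelim} fixes notation and proves the weak mixing criterion. Section \ref{gap} derives Theorem \ref{gapthm} from a sharper form of Theorem \ref{wmthm}. That form and Theorem \ref{genericthm} are proved in Section \ref{wm}, which does not depend on Section \ref{gap}.

\section{Preliminaries}\label{prelim}

As in \cite{Ta22}, $M$ is always a separable II$_1$ factor, with trace $\tau$ and unit ball $(M)_1$. Inclusions are unital, inner products are linear in the first variable, and \emph{bimodule} means Hilbert $M$-$M$-bimodule. Our general reference is \cite{AP18}. We write $\Prob$ for the set of finitely supported probability measures on $\cU(M)$, so all integrals below are finite sums.

A vector $\xi$ in a bimodule is \emph{central} if $x\xi=\xi x$ for all $x\in M$, and \emph{tracial} if $\langle x\xi,\xi\rangle=\langle\xi x,\xi\rangle=\tau(x)$ for all $x\in M$. A sequence $(\xi_n)$, possibly in varying bimodules, is \emph{almost central} if $\|x\xi_n-\xi_nx\|\to0$ for all $x\in M$.

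Let $P$ denote the orthogonal projection onto the central vectors, and for $\mu\in\Prob$ put $\xi^\mu=\int u\xi u^*\,d\mu(u)$. The closure of $\{\xi^\mu:\mu\in\Prob\}$ is convex and invariant under conjugation by $\cU(M)$, so its unique element of least norm is central. Since $P$ is constant on this set, that element is $P\xi$. Thus
\begin{equation}\label{average}
\inf_\mu\|\xi^\mu-P\xi\|=0\qquad\text{and}\qquad\inf_\mu\|\xi^\mu\|=\|P\xi\|.
\end{equation}

\subsection{Markov maps}\label{markov}
A Markov map $\Phi$ is a $\|\cdot\|_2$-contraction, and its adjoint on $L^2(M)$ restricts to a Markov map $\Phi^*$ with $\tau(\Phi^*(x)y)=\tau(x\Phi(y))$ (\cite[Section 1.1]{Po01}). Fix a $\|\cdot\|_2$-dense sequence $(x_k)$ in $(M)_1$. The metric
\[
d(\Phi,\Psi)=\sum_k2^{-k}\|\Phi(x_k)-\Psi(x_k)\|_2
\]
induces the topology of $\Mark(M)$. It is complete, because $(M)_1$ is $\|\cdot\|_2$-complete and a pointwise limit of Markov maps is Markov. Composition is jointly continuous, since the maps are contractions. Also, $\Phi_n\to\id$ implies $\Phi_n^*\to\id$, since $\|\Phi_n^*(x)-x\|_2^2\le2\operatorname{Re}\langle x,x-\Phi_n(x)\rangle$.

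A tracial vector $\xi\in\cH$ gives a right $M$-linear isometry $L\colon L^2(M)\to\cH$, $Ly=\xi y$. We call $\Phi(x)=L^*xL$ the \emph{Markov map of $\xi$}. It is determined by
\begin{equation}\label{coefficient}
\langle x\xi y,\xi\rangle=\tau(\Phi(x)y)\qquad(x,y\in M).
\end{equation}
Conversely, every $\Phi\in\Mark(M)$ is the Markov map of a tracial vector $\xi_\Phi$ generating a bimodule $\cH_\Phi$ (\cite[Section 13.1]{AP18}). Expanding $\xi^\mu$ and using \eqref{coefficient}, we get
\begin{equation}\label{double}
\langle y\xi^\mu y^*,\xi^\mu\rangle=\iint\tau\big(\Phi(v^*yu)(v^*yu)^*\big)\,d\mu(u)\,d\mu(v)\qquad(y\in M).
\end{equation}
The following estimates are standard (compare \cite[Section 1.1]{Po01}).

\begin{lemma}\label{bimodular}
Let $\Phi$ be the Markov map of a tracial vector $\xi$. For $u,v\in\cU(M)$ and $x\in(M)_1$,
\begin{align*}
\|u\xi-\xi u\|^2&\le2\|\Phi(u)-u\|_2,\\
\|\Phi(v^*xu)-v^*\Phi(x)u\|_2&\le\|u\xi-\xi u\|+\|v\xi-\xi v\|.
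\end{align*}
In particular, a sequence of tracial vectors is almost central if and only if its Markov maps converge to $\id$.
\end{lemma}

\begin{proof}
By \eqref{coefficient}, $\|u\xi-\xi u\|^2=2\operatorname{Re}\tau((u-\Phi(u))u^*)$, which gives the first inequality. In $L^2(M)$ we have $\Phi(xu)-\Phi(x)u=L^*\big(x(u\xi-\xi u)\big)$, so $\|\Phi(xu)-\Phi(x)u\|_2\le\|u\xi-\xi u\|$. Taking adjoints gives $\|\Phi(v^*x)-v^*\Phi(x)\|_2\le\|v\xi-\xi v\|$. Applying the first of these bounds to $v^*x$ and adding the second gives the second inequality. For the last assertion, take $x=v=1$ and recall that unitaries span $M$.
\end{proof}

\subsection{Shlyakhtenko's \texorpdfstring{$M$}{M}-valued semicircular system}
A bimodule $\cH$ is \emph{symmetric} if it carries an anti-unitary involution $J$ with $J(x\xi y)=y^*(J\xi)x^*$. We use the construction in the following form.

\begin{theorem}[\cite{Sh97}, see also \cite{KV15}]\label{semicircular}
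For every symmetric bimodule $(\cH,J)$ there is a tracial von Neumann algebra $\tilde M\supset M$ with an identification of bimodules
\[
L^2(\tilde M)=L^2(M)\oplus\bigoplus_{n\ge1}\cH^{\otimes_M^n},
\]
under which every tracial vector $\xi=J\xi\in\cH$ is an element $s(\xi)\in\tilde M$ of operator norm at most $2$.
\end{theorem}

\subsection{Property (T)}\label{T}
We use the same definition as \cite{Ta22}, which is that of \cite{Po01}. Call $\xi$ \emph{$(F,\varepsilon)$-central} if $\|x\xi-\xi x\|\le\varepsilon$ for all $x\in F$. Then $M$ has \emph{property (T)} if for every $\delta>0$ there are a finite set $F\subset M$ and $\varepsilon>0$ such that $\|\xi-P\xi\|\le\delta$ for every $(F,\varepsilon)$-central tracial vector $\xi$ in every bimodule.

For II$_1$ factors this is equivalent to the original definition of \cite{CJ83}: there are a finite set $F\subset M$ and $\varepsilon>0$ such that every bimodule with an $(F,\varepsilon)$-central unit vector has a non-zero central vector (\cite[Section 14.5]{AP18}). We need this equivalence only for the easy direction of Theorem \ref{wmthm}.

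\subsection{Weak mixing}
A bimodule is \emph{left weakly mixing} if it has no non-zero subbimodule of finite right $M$-dimension (\cite{PS09}, \cite{Bo14}). \emph{Right} weak mixing is defined symmetrically.

Let $N\subset\mathcal B(\cH)$ be the commutant of the right action on a bimodule $\cH$, and regard $M$ as a subalgebra of $N$ through the left action. The algebra $N$ has a normal faithful semifinite trace $\Tr$ such that $\Tr(TT^*)=\tau(T^*T)$ for all bounded right $M$-linear maps $T\colon L^2(M)\to\cH$. The right dimension of a submodule is the trace of the projection onto it (\cite[Chapter 8]{AP18}).

\begin{lemma}\label{criterion}
Let $\cH$ be a bimodule generated by tracial vectors $\xi_i$ whose Markov maps $\Phi_i$ satisfy $\kappa(\Phi_i)=0$. Then $\cH$ is left weakly mixing, and $\cH\otimes_M\cK$ has no non-zero central vector, for any bimodule $\cK$.
\end{lemma}

\begin{proof}
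Let $\psi$ be a normal positive functional on $N$ that is invariant under conjugation by $\cU(M)$. We claim that $\psi=0$.

Fix $i$, let $L$ be the isometry associated with $\xi_i$, and let $e=LL^*\in N$ be the projection onto $\overline{\xi_iM}$. For $u,v\in\cU(M)$, the map $T=ev^*uL$ equals $L\Phi_i(v^*u)$, so
\[
\Tr(vev^*\,ueu^*)=\Tr(TT^*)=\tau(T^*T)=\|\Phi_i(v^*u)\|_2^2.
\]
Hence the positive contractions $a_\mu=\int ueu^*\,d\mu(u)$ satisfy $\inf_\mu\Tr(a_\mu^2)=\kappa(\Phi_i)=0$. A bounded sequence in $N$ that tends to $0$ in $L^2(N,\Tr)$ tends to $0$ ultraweakly. As $\psi(a_\mu)=\psi(e)$ for all $\mu$, we get $\psi(e)=0$. Thus $\psi$ vanishes on the projection onto $\overline{u\xi_iM}$, for every $u$ and $i$. These projections have supremum $1$, so $\psi=0$.

If $p$ is the projection onto a subbimodule of finite right dimension, the claim applies to $\psi=\Tr(p\,\cdot\,)$ and gives $p=0$. If $\zeta\in\cH\otimes_M\cK$ is central, consider the normal positive functional $\psi(S)=\langle(S\otimes1)\zeta,\zeta\rangle$. It is invariant because $u^*\zeta=\zeta u^*$ and $S\otimes1$ commutes with the right action. So $\|\zeta\|^2=\psi(1)=0$.
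\end{proof}

\section{Property (T) and weak spectral gap}\label{gap}

Here we prove Theorem \ref{gapthm}, assuming Theorem \ref{bimodulethm} of the next section. The implication (2)$\implies$(3) is immediate.

\begin{proof}[Proof of (1)$\implies$(2)]
It suffices to show that each unitary $u\in M'\cap\tilde M^\omega$ lies in $(M'\cap\tilde M)^\omega$. Represent $u$ by a sequence of unitaries $u_n\in\tilde M$. These are tracial vectors of the bimodule $L^2(\tilde M)$, and $\lim_\omega\|xu_n-u_nx\|_2=0$ for all $x\in M$. Property (T) gives $\lim_\omega\|u_n-Pu_n\|_2=0$. By \eqref{average}, $Pu_n$ lies in the unit ball of $M'\cap\tilde M$, so $u\in(M'\cap\tilde M)^\omega$.
\end{proof}

\begin{proof}[Proof of (3)$\implies$(1)]
Assume that property (T) fails. Take $(\cH,J)$ and $(\xi_n)$ from Theorem \ref{bimodulethm}, and let $\tilde M$ be given by Theorem \ref{semicircular}. The bimodule
\[
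L^2(\tilde M)\ominus L^2(M)\cong\cH\otimes_ML^2(\tilde M)
\]
has no non-zero central vector, so $M'\cap\tilde M=M'\cap M=\mathbb C1$. On the other hand, $\|s(\xi_n)\|\le2$ and
\[
\|xs(\xi_n)-s(\xi_n)x\|_2=\|x\xi_n-\xi_nx\|\to0\qquad(x\in M).
\]
So $(s(\xi_n))_n$ defines an element of $M'\cap\tilde M^\omega$. It has trace $0$ and $2$-norm $1$, and is therefore not a scalar. Thus (3) fails.
\end{proof}

\section{Property (T) and weakly mixing bimodules}\label{wm}

The goal of this section is the following form of Theorem \ref{wmthm}.

\begin{theorem}\label{bimodulethm}
If $M$ does not have property (T), then there is a symmetric bimodule $(\cH,J)$ such that:
\begin{enumerate}
\item $\cH$ contains an almost central sequence of tracial vectors $\xi_n=J\xi_n$;
\item $\cH$ is both left and right weakly mixing;
\item $\cH\otimes_M\cK$ has no non-zero central vector, for any bimodule $\cK$.
\end{enumerate}
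\end{theorem}

\subsection{Weak mixing is generic}
We begin with the main inequality.

\begin{lemma}\label{key}
Let $\Phi,\Psi_n\in\Mark(M)$ with $\Psi_n\to\id$. Then
\[
\limsup_n\kappa(\Phi\Psi_n)\le\kappa(\Phi)\,\limsup_n\kappa(\Psi_n).
\]
\end{lemma}

\begin{proof}
Let $\xi=\xi_{\Phi^*\Phi}$ and $\zeta=P\xi$. Since $\tau(\Phi^*\Phi(x)x^*)=\|\Phi(x)\|_2^2$, formula \eqref{double} for the map $\Phi^*\Phi$ reads
\begin{equation}\label{phidouble}
\iint\|\Phi(v^*yu)\|_2^2\,d\mu(u)\,d\mu(v)=\langle y\xi^\mu y^*,\xi^\mu\rangle\qquad(y\in M,\ \mu\in\Prob).
\end{equation}
Taking $y=1$ and using \eqref{average}, we find $\kappa(\Phi)=\|\zeta\|^2$. As $\zeta$ is central, $x\mapsto\langle x\zeta,\zeta\rangle$ is a trace on the factor $M$, so it equals $\kappa(\Phi)\tau$. Therefore
\begin{equation}\label{factor}
\langle y\zeta y^*,\zeta\rangle=\langle yy^*\zeta,\zeta\rangle=\kappa(\Phi)\|y\|_2^2\qquad(y\in M).
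\end{equation}
Let $\varepsilon>0$. By \eqref{average} we can fix $\mu\in\Prob$ with $\|\xi^\mu-\zeta\|\le\varepsilon$. Both vectors have norm at most $1$, so \eqref{phidouble} and \eqref{factor} give
\begin{equation}\label{uniform}
\iint\|\Phi(v^*yu)\|_2^2\,d\mu(u)\,d\mu(v)\le\kappa(\Phi)\|y\|_2^2+2\varepsilon\qquad\text{for all }y\in(M)_1.
\end{equation}

The support of $\mu$ is finite and $\Psi_n\to\id$. So by Lemma \ref{bimodular} there is $n_0$ such that
\[
\|\Psi_n(v^*xu)-v^*\Psi_n(x)u\|_2\le\varepsilon\qquad\text{for all }n\ge n_0,\ u,v\in\operatorname{supp}\mu,\ x\in(M)_1.
\]
Since $\Phi$ is a contraction and both terms have $2$-norm at most $1$, it follows that
\[
\|\Phi\Psi_n(v^*xu)\|_2^2\le\|\Phi(v^*\Psi_n(x)u)\|_2^2+2\varepsilon.
\]
Integrating, and applying \eqref{uniform} with $y=\Psi_n(x)$, we obtain
\begin{equation}\label{product}
\iint\|\Phi\Psi_n(v^*xu)\|_2^2\,d\mu(u)\,d\mu(v)\le\kappa(\Phi)\|\Psi_n(x)\|_2^2+4\varepsilon\qquad(n\ge n_0,\ x\in(M)_1).
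\end{equation}

Now let $\nu\in\Prob$ be arbitrary. Put $x=b^*a$ in \eqref{product} and integrate with respect to $d\nu(a)\,d\nu(b)$. Since $v^*b^*au=(bv)^*(au)$, the left side becomes the integral in \eqref{kappa} for the map $\Phi\Psi_n$ and the convolution $\nu*\mu\in\Prob$. It is therefore at least $\kappa(\Phi\Psi_n)$. Taking the infimum over $\nu$ on the right side gives
\[
\kappa(\Phi\Psi_n)\le\kappa(\Phi)\kappa(\Psi_n)+4\varepsilon\qquad(n\ge n_0).
\]
As $\varepsilon$ was arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{notT}
If $M$ does not have property (T), there are $c<1$ and $\Psi_n\in\Mark(M)$ such that $\Psi_n\to\id$ and $\kappa(\Psi_n)\le c$ for all $n$.
\end{lemma}

\begin{proof}
Let $(x_k)$ be the dense sequence of Section \ref{markov}. Negating the definition, we find $\delta>0$ and, for each $n$, a $(\{x_1,\dots,x_n\},1/n)$-central tracial vector $\eta_n$ with $\|\eta_n-P\eta_n\|>\delta$. Since $\|x\eta_n-\eta_nx\|\le2\|x\|_2$ for all $x\in M$, the sequence $(\eta_n)$ is almost central. By Lemma \ref{bimodular}, its Markov maps $\Theta_n$ converge to $\id$, and so do the maps $\Psi_n=\frac12(\id+\Theta_n)$. For a unitary $w$,
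\[
\|\Psi_n(w)\|_2^2=\tfrac14\|w+\Theta_n(w)\|_2^2\le\tfrac12+\tfrac12\operatorname{Re}\tau(\Theta_n(w)w^*).
\]
Put $w=v^*u$ and integrate. By \eqref{double} with $y=1$, and then \eqref{average},
\[
\kappa(\Psi_n)\le\tfrac12+\tfrac12\inf_\mu\|\eta_n^\mu\|^2=\tfrac12+\tfrac12\|P\eta_n\|^2\le1-\tfrac12\delta^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{genericthm}]
Take $c$ and $(\Psi_n)$ from Lemma \ref{notT}, and let $V\subset\Mark(M)$ be open and non-empty. If $\Phi\in V$, then $\Phi\Psi_n\in V$ for large $n$, so Lemma \ref{key} gives $\inf_V\kappa\le c\,\kappa(\Phi)$. Taking the infimum over $\Phi\in V$, we get $\inf_V\kappa\le c\,\inf_V\kappa$, that is, $\inf_V\kappa=0$.

Thus each set $\{\kappa<1/k\}$, $k\ge1$, is dense. It is also open, because $\kappa$ is by definition an infimum of continuous functions. Since $\Mark(M)$ is a complete metric space, Baire's theorem shows that the intersection $\{\kappa=0\}$ is a dense $G_\delta$.
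\end{proof}

\subsection{Back to bimodules}

\begin{proof}[Proof of Theorem \ref{bimodulethm}]
By Theorem \ref{genericthm} there are Markov maps $\Phi_n\to\id$ with $\kappa(\Phi_n)=0$. Put $\Lambda_n=\Phi_n^*\Phi_n$. Then $\Lambda_n=\Lambda_n^*$ and $\Lambda_n\to\id$. Moreover $\kappa(\Lambda_n)\le\kappa(\Phi_n)=0$, because $\Phi_n^*$ is a contraction. Let $\cH=\bigoplus_n\cH_{\Lambda_n}$ and $\xi_n=\xi_{\Lambda_n}$. By \eqref{coefficient} and the self-adjointness of $\Lambda_n$, for $a,b,x,y\in M$ we have
\[
\langle x\xi_ny,\,a\xi_nb\rangle=\tau\big(\Lambda_n(a^*x)\,yb^*\big)=\tau\big(\Lambda_n(yb^*)\,a^*x\big)=\langle b^*\xi_na^*,\,y^*\xi_nx^*\rangle.
\]
Hence $J(x\xi_ny)=y^*\xi_nx^*$ extends to an anti-unitary involution that makes $\cH$ symmetric and fixes every $\xi_n$.

Now (1) follows from Lemma \ref{bimodular}, while (3) and left weak mixing follow from Lemma \ref{criterion}. Finally, $J$ carries a subbimodule of finite left dimension to one of finite right dimension, so $\cH$ is also right weakly mixing.
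\end{proof}

\begin{proof}[Proof of Theorem \ref{wmthm}]
Suppose that $M$ has property (T), and let $(F,\varepsilon)$ be as in the Connes--Jones form of the definition in Section \ref{T}. A bimodule with an $(F,\varepsilon)$-central unit vector has a non-zero central vector. That vector generates a copy of $L^2(M)$, whose left and right dimensions are $1$. If $M$ does not have property (T), the bimodule of Theorem \ref{bimodulethm} has almost central unit vectors and no non-zero subbimodule of finite left or right dimension.
\end{proof}

The same proof gives the version with a single pair $(F,\varepsilon)$ stated in \cite[Theorem 4.1]{Ta22}, since every element of $M$ is a linear combination of four unitaries.

\end{document}
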